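\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\mathrm d}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\title{Recurrence of snakes indexed by unimodular trees \emph{via} entropy and spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a reversible Markov chain indexed by a unimodular random tree is recurrent. If the tree has infinitely many ends, recurrence occurs if and only if its essential growth rate $\kappa$ is strictly larger than the inverse of the spectral radius. If the tree has one end, recurrence occurs if and only if the Green function conditioned on the spine is infinite. On a group, this puts the threshold for one-ended trees at $\kappa=e^{h/2}$, where $h$ is the Avez entropy.
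\end{abstract}

\section*{Introduction}

Let $P$ be an irreducible Markov chain on a countable set $V$, reversible with respect to a measure $m$. Write $p_n(x,y)$ for its transition probabilities and $r=\lim p_{2n}(x,x)^{1/2n}$ for its spectral radius. Given an infinite, locally finite rooted tree $(T,\rho)$, send $\rho$ to a state $o$, and let every other vertex make one independent step from the position of its neighbor on the way to $\rho$. We call the resulting map $S:T\to V$ the \emph{snake}. It is \emph{recurrent} if $S^{-1}(o)$ is infinite, and \emph{transient} otherwise.

The study of this process goes back to Benjamini and Peres \cite{BP94a,BP94b}. For a Galton-Watson tree of mean $\lambda>1$, recurrence has positive probability exactly when $\lambda r>1$, see \cite{BP94a,GM06}. Benjamini and Curien \cite{BC12} showed that the snake on $\Z^d$ indexed by the critical geometric Galton-Watson tree conditioned to survive is recurrent if and only if $d\leq4$. Their proof rests on the unimodularity of the tree, and they expected the method to reach far beyond this example. Other critical Galton-Watson trees, and random conductances on $\Z^d$, have since been treated in \cite{Aur26,LGL16,LSS24}. In this paper we solve the recurrence problem for \emph{every} unimodular tree and \emph{every} reversible chain.

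Let $(T,\rho)$ be an ergodic unimodular random tree, almost surely infinite. We assume nothing about its degrees beyond their finiteness. A set $A$ of vertices is \emph{invariant} if membership of $v$ is a measurable property of the rooted tree $(T,v)$, and \emph{nontrivial} if $\P(\rho\in A)>0$. With $|v|$ the distance from $\rho$ to $v$, the \emph{essential growth rate} of $T$ is the constant
$$\kappa=\inf_{A}\ \limsup_{n\to\infty}\ \big(\#\{v\in A:|v|\leq n\}\big)^{1/n}\ \in[1,\infty],$$
where the infimum runs over nontrivial invariant sets. It equals the usual growth rate for regular trees and supercritical Galton-Watson trees, but it ignores growth produced by atypical vertices (Section \ref{growth}).

When $T$ has one end, there is a unique ray $\rho=s_0,s_1,s_2,\ldots$, called the \emph{spine}, and $X_n=S(s_n)$ is a trajectory of $P$. Let $Z_{n,k}$ be the number of vertices reached from $\rho$ by following the spine for exactly $n$ steps and then moving $k$ steps away from it. We set
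$$\G=\sum_{n,k\geq0}Z_{n,k}\,p_k(X_n,o).$$
This is the expected number of visits to $o$ given $T$ and $(X_n)$. We denote by $\underline h$ and $\overline h$ the lower and upper limits of $-\frac1n\log p_n(X_n,o)$.

\begin{theorem}\label{main}
Let $(T,\rho)$ be an ergodic unimodular random tree and $P$ an irreducible reversible Markov chain.
\begin{enumerate}
\item[(i)] If $T$ has one end, then almost surely the snake is recurrent if and only if $\G=\infty$. Moreover, almost surely it is recurrent if $\kappa^2>e^{\overline h}$ and transient if $\kappa^2<e^{\underline h}$.
\item[(ii)] If $T$ has two ends, then the snake is almost surely recurrent if $P$ is recurrent, and almost surely transient otherwise.
\item[(iii)] If $T$ has more than two ends, then the snake is recurrent with positive probability if and only if $\kappa r>1$.
\end{enumerate}
\end{theorem}

Non-ergodic trees are covered by ergodic decomposition \cite{AL07}. On groups the answer takes a simple form.

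\begin{corollary}\label{groups}
Let $P$ be the random walk on a countable group with a symmetric generating step distribution of finite entropy, and let $h$ be its Avez entropy. The snake indexed by an ergodic unimodular tree is recurrent with probability $0$ or $1$.
\begin{itemize}
\item If the tree has one end, the snake is recurrent when $\kappa>e^{h/2}$ and transient when $\kappa<e^{h/2}$.
\item If the tree has more than two ends, the snake is recurrent when $\kappa>1/r$ and transient when $\kappa\leq1/r$.
\end{itemize}
\end{corollary}

By Avez's inequality \cite{Ave76} we have $e^{h/2}\geq1/r$, so one-ended trees need at least as much growth as the others. When $h>0$, both behaviors occur at $\kappa=e^{h/2}$ (Proposition \ref{critical}). Conditioning on the spine cannot be dispensed with. For instance the binary canopy tree, which is the local limit of large finite binary trees, has $\kappa^2=2$. On the $5$-regular tree $e^h=4^{3/5}>2$, so this snake is transient. Yet $2r^2=32/25>1$, so its expected number of returns given $T$ is infinite.

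That tree-indexed walks can detect the Poisson boundary was already seen in \cite{BP94b}. Entropy also governs a different phase transition, for the empirical measures of a supercritical branching random walk \cite{BKKS26}. As far as we know, it had not been identified as a recurrence threshold.

As in \cite{BC12}, our main tool is the Mass Transport Principle, which we apply to the set of returns following Hutchcroft \cite{Hut20}. The proof of (i) adapts the depth-first decomposition of Le Gall and Lin \cite{LGL16}, and the criterion is a relative of Kallenberg's backward tree criterion for persistence \cite{Kal77}. In (iii) there is no branching property, and a unimodular tree need not even have a growth rate \cite{AFH23,Tim14}. For recurrence, we show that growth which survives the restriction to every invariant set can be made uniform, at a bounded range and in several directions at once (Proposition \ref{regular}). For transience at $\kappa r=1$, we show that recurrence resists a small percolation of the tree, using a mean degree argument in the spirit of \cite{BLPS99,Hag97}.

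\bigskip
Section 1 collects the facts we need about unimodular trees. Theorem \ref{main} and its corollary are proved in Section 2. Section 3 recovers the result of \cite{BC12}, discusses examples and lists two open questions.

\section{Definition and properties of unimodular trees}

\subsection{The Mass Transport Principle}

We write $\dist$ for the graph distance and $B(u,n)$ for the ball of radius $n$ around $u$. An oriented edge $e=(e_-,e_+)$ has tail $e_-$, head $e_+$ and reverse $\bar e$. The \emph{half-tree} $H(e)$ is the component of $e_+$ once the edge is deleted. The half-trees $H(e)$ with $e_-=u$ are the \emph{branches} at $u$.

A $\sigma$-finite measure $\nu$ on rooted trees, possibly carrying marks, is \emph{unimodular} if
\begin{equation}\label{MTP}
\int\sum_{v}F(\rho,v)\,d\nu=\int\sum_{v}F(v,\rho)\,d\nu
\end{equation}
for every nonnegative measurable function $F$ of the doubly rooted marked tree. We think of $F(u,v)$ as a mass sent from $u$ to $v$. Unimodularity is preserved when we add i.i.d.\ marks, and when we pass to the cluster of the root in Bernoulli percolation, see \cite{AL07}. A unimodular probability measure is \emph{ergodic} if every event that does not depend on the root is trivial.

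Invariant sets of vertices or of oriented edges of a marked tree are defined as in the Introduction, except that they may depend on the marks. Those in the definition of $\kappa$ depend on $T$ only. By \eqref{MTP}, an invariant set that almost never contains the root is almost always empty. Under an ergodic law, a nontrivial invariant set is almost surely nonempty. The following form of Poincar\'e recurrence is standard.

\begin{lemma}\label{poincare}
Let $\nu$ be unimodular and let $B,B'$ be invariant sets of vertices with $\nu(\rho\in B)<\infty$. Almost everywhere on $\{B'\neq\varnothing\}$, every half-tree containing infinitely many points of $B$ meets $B'$. In particular, if $B$ is infinite then $B'$ is empty or infinite.
\end{lemma}

\begin{proof}
Let each point of $B$ divide a unit mass equally among the points of $B'$ closest to it. By \eqref{MTP} the mass received by the root is integrable, so almost everywhere no vertex receives infinite mass. All the vertices of a half-tree disjoint from $B'$ have the same finite set of closest points in $B'$. Such a half-tree thus contains finitely many points of $B$. The last assertion follows because the complement of a ball is a finite union of half-trees.
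\end{proof}

Taking for $B$ the whole tree, we see that every nontrivial invariant set of $T$ meets every infinite half-tree. In particular it is infinite. The definition of $\kappa$ can therefore be restated as follows, for $z\in(0,1]$:
\begin{align}
z\kappa<1&\ \Longrightarrow\ \textstyle\sum_{v\in A}z^{|v|}<\infty\text{ a.s.\ for some nontrivial invariant }A,\label{sub}\\
z\kappa>1&\ \Longrightarrow\ \textstyle\sum_{v\in A}z^{|v|}=\infty\text{ a.s.\ for every nontrivial invariant }A.\label{super}
\end{align}

\subsection{Re-rooting the snake}\label{reroot}

Let $\P_x$ be the law of $(T,\rho,S)$ when $S(\rho)=x$, and set
$$\M=\sum_{x\in V}m(x)\P_x,\qquad R_x=S^{-1}(x).$$
For a fixed tree, the corresponding measure on maps $S$ does not depend on the root. Indeed, moving the root across an edge replaces one factor $m(x)p_1(x,y)$ by $m(y)p_1(y,x)$ in the finite-dimensional marginals. Integrating over $S$ first and then applying \eqref{MTP} to $T$, we conclude that $\M$ is unimodular; compare \cite{Hut20}.

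Since $\M(\rho\in R_x)=m(x)<\infty$, Lemma \ref{poincare} applies with $B=R_x$. Under $\P_o$ the set $R_o$ contains the root, so almost surely
\begin{equation}\label{anystate}
\text{the snake is recurrent}\iff R_x\text{ is infinite for some }x\in V.
\end{equation}

The next lemma says that transience may be checked on any nontrivial invariant set. For $\varepsilon\in[0,1)$, let $K_\varepsilon$ be the cluster of $\rho$ after each edge of $T$ has been closed independently with probability $\varepsilon$.

\begin{lemma}\label{test}
Suppose that some nontrivial invariant set $A$ of $T$ satisfies
$$\sum_{v\in A}(1-\varepsilon)^{|v|}p_{|v|}(x,x)<\infty\quad\text{a.s., for every }x\in V.$$
Then $\M$-almost everywhere, $K_\varepsilon\cap R_y$ is finite for every $y\in V$.
\end{lemma}

\begin{proof}
Let $E$ be the event that some $K_\varepsilon\cap R_y$ is infinite, and assume that $\M(E)>0$. Opening the finitely many edges between $\rho$ and a point of $A$ preserves $E$, so $E\cap\{K_\varepsilon\cap A\neq\varnothing\}$ has positive measure. Since $E$ does not depend on the choice of the root within $K_\varepsilon$, equation \eqref{MTP} gives $\M(E,\rho\in A)>0$. Hence $\P_x(E,\rho\in A)>0$ for some $x$. On this event the set $K_\varepsilon\cap A\cap R_x$ contains $\rho$, so it is infinite by Lemma \ref{poincare} applied in the tree $K_\varepsilon$. But under $\P_x$ its expected size given $T$ is the finite sum in the statement.
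\end{proof}

\subsection{Volume estimates for one-ended trees}

Suppose that $T$ has one end. The \emph{parent} of a vertex is its neighbor in the direction of the end. Let $s_n(u)$ be the $n$-th ancestor of $u$, so that $s_n(\rho)=s_n$, and set
$$W_n(u)=\#\{v:s_n(v)=s_n(u)\},\qquad W_n=W_n(\rho).$$
We say that a pair $(u,v)$ has \emph{type} $(n,k)$ if the first common ancestor of $u$ and $v$ is $s_n(u)=s_k(v)$. Thus $Z_{n,k}$ counts the vertices $v$ such that $(\rho,v)$ has type $(n,k)$. We will use three observations: exchanging $u$ and $v$ exchanges $n$ and $k$, we have $Z_{n,n}=W_n-W_{n-1}$ for $n\geq1$, and
\begin{equation}\label{ZW}
Z_{n,k}\leq W_k(v)\quad\text{whenever $(\rho,v)$ has type $(n,k)$.}
\end{equation}

\begin{lemma}\label{volume}
If $T$ has one end, then $\limsup_{n}W_n^{1/n}=\kappa^2$ almost surely.
\end{lemma}

\begin{proof}
Suppose that $\limsup W_n^{1/n}<b$ with positive probability, so that $b>1$. For $C$ large, $A=\{u:W_n(u)\leq Cb^n\text{ for all }n\}$ is nontrivial. Let $z<b^{-1/2}$. By \eqref{ZW}, the vertices $v\in A$ such that $(\rho,v)$ has a type with $k\leq n$ contribute at most $C\sum_{k\leq n}b^kz^{n+k}<\infty$ to $\sum_{v\in A}z^{|v|}$. Exchanging the two vertices by means of \eqref{MTP} takes care of the types with $k>n$, and gives
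$$\E\Big[\one_{\rho\in A}\sum_{v\in A}z^{|v|}\Big]\leq2C\sum_{k\leq n}b^kz^{n+k}<\infty.$$
So $z\kappa\leq1$ by \eqref{super}, whence $\kappa^2\leq b$. This proves the lower bound.

For the upper bound we may assume $\kappa<\infty$. Let $z<1/\kappa$ and take $A$ as in \eqref{sub}. Let $A'$ be the union of the balls $B(a,\ell)$ with $a\in A$ and $\#B(a,\ell)\leq M$. Then $\sum_{v\in A'}z^{|v|}$ is also finite, and $\P(\rho\in A')$ is as close to $1$ as we like for suitable $\ell$ and $M$. The number $W_n'$ of vertices $v\in A'$ with $s_n(v)=s_n$ satisfies
$$W_n'\leq z^{-2n}\sum_{v\in A'}z^{|v|}.$$
Let each vertex divide a unit mass equally among the vertices of $A'$ having the same $n$-th ancestor, if there are any. We get $\E[\one_{\rho\in A'}W_n/W_n']\leq1$. By the Borel-Cantelli lemma, on $\{\rho\in A'\}$ we have $W_n\leq n^2W_n'$ for all large $n$, and so $\limsup W_n^{1/n}\leq z^{-2}$.
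\end{proof}

\subsection{Uniform growth in trees with many ends}

Suppose now that $T$ has more than two ends. A \emph{branch point} is a vertex with at least three infinite branches. Branch points exist, so by Lemma \ref{poincare} every infinite half-tree contains one. An oriented edge $e$ is a \emph{core edge} if both $H(e)$ and $H(\bar e)$ are infinite.

We first show that an invariant set of core edges points in every direction.

\begin{lemma}\label{directions}
Let $U$ be a nontrivial invariant set of core edges of $T$. Almost surely, for every core edge $e$ there is $f\in U$ with $H(f)\subset H(e)$.
\end{lemma}

\begin{proof}
Call a core edge $e$ \emph{bad} if the conclusion fails for it. Edges of $U$ are not bad, and if $e$ is bad then so is every core edge $f$ with $H(f)\subset H(e)$.

Suppose that two bad edges have the same head $v$. Then every core edge $f$ with $v\notin H(f)$ is bad, so $v$ belongs to the invariant set $\bigcap_{f\in U}H(f)$. This set misses the infinite half-tree $H(\bar f)$ for any $f\in U$, which contradicts Lemma \ref{poincare}. Hence at most one bad edge enters each vertex.

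If a bad edge $e$ enters $v$, then all the core edges leaving $v$ other than $\bar e$ are bad. There is at least one of them, and there are at least two if $v$ is a branch point. So at every vertex at least as many bad edges leave as enter. By \eqref{MTP} these two numbers have the same expectation at the root, and this expectation is finite. They are therefore equal at every vertex, and no bad edge enters a branch point. But if $e$ were bad, $H(e)$ would contain a branch point $v$, and the last edge of the path from $e_-$ to $v$ would be bad.
\end{proof}

The next proposition is our substitute for the branching property.

\begin{proposition}\label{regular}
Let $z\in(0,1]$ satisfy $z\kappa>1$, and let $D>0$. There exist an integer $n$ and a nontrivial invariant set $\mathcal A$ of $T$ such that, for every $u\in\mathcal A$ and every branch $H$ at $u$,
\begin{equation}\label{uniform}
\sum_{v\in\mathcal A\setminus H,\ 1\leq\dist(u,v)\leq n}z^{\dist(u,v)}\ \geq\ D.
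\end{equation}
\end{proposition}

\begin{proof}
Fix $k\geq3$ such that the vertices with exactly $k$ infinite branches form a nontrivial set. We call these vertices \emph{hubs}, and we call the $k$ core edges leaving a hub its \emph{ports}. Two ports $e$ and $f$ \emph{face each other} if $f_-\in H(e)$ and $e_-\in H(f)$; in that case $H(e)\cup H(f)=T$. Two distinct hubs determine exactly one pair of ports that face each other.

\medskip\noindent\emph{Step 1: spreading weights.}
We build invariant symmetric weights $0\leq L(u,v)\leq z^{\dist(u,v)}$ on pairs of distinct hubs. The \emph{slack} of a port $e$ is
$$\sigma(e)=4D-\sum_{v\in H(e)}L(e_-,v).$$
Start from $L=0$, and run through a sequence of positive integers in which every value appears infinitely often. When the current value is $j$, consider simultaneously all pairs of hubs $u,v$ at distance $j$. If $e$ and $f$ are their facing ports, increase $L(u,v)$ by
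$$\min\left\{z^j-L(u,v),\ \frac{\sigma(e)}{\#B(u,j)},\ \frac{\sigma(f)}{\#B(v,j)}\right\}.$$
Slacks remain nonnegative, and $L$ increases to a limit, which we still denote by $L$. For a given pair the increments tend to $0$, so in the limit the above minimum vanishes. In other words, either $L(u,v)=z^{\dist(u,v)}$ or one of the two facing ports has zero slack.

\medskip\noindent\emph{Step 2: all slacks vanish.}
Let $U$ be the set of ports with positive slack. By Step 1,
\begin{equation}\label{facing}
\sum_{f\in U\text{ facing }e}z^{\dist(e_-,f_-)}\leq4D\qquad\text{for every }e\in U.
\end{equation}
Suppose that $U$ is nontrivial. Lemma \ref{directions}, applied to the reverses of the edges of $U$, shows that every port of $U$ faces another one. Let $A$ be the set of vertices $a$ with $\#B(a,2\ell)\leq M$ for which there are two facing ports of $U$, one with tail $a$ and the other with tail in $B(a,\ell)$. This set is nontrivial for suitable $\ell$ and $M$.

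Fix $e\in U$ and consider $a\in A\cap H(e)$ with $\dist(e_-,a)>\ell$. The two ports associated with $a$ have their tails in $H(e)$, and their half-trees cover $T$. So one of them, say $f$, faces $e$, and $\dist(a,f_-)\leq\ell$. A given $f$ is obtained in this way from at most $M$ vertices $a$. By \eqref{facing}, these vertices contribute at most $4DMz^{-\ell}$ to $\sum_{a\in A\cap H(e)}z^{\dist(e_-,a)}$, which is thus finite. Applying this to two facing ports of $U$, we get $\sum_{a\in A}z^{|a|}<\infty$, contrary to \eqref{super}. So $U$ is almost surely empty.

\medskip\noindent\emph{Step 3: peeling.}
Every hub now carries a total weight $4kD\geq12D$. Set $L_n(u,v)=L(u,v)\one_{\dist(u,v)\leq n}$, with $n$ so large that
\begin{equation}\label{meanweight}
\E\Big[\sum_vL_n(\rho,v)\ \Big|\ \rho\text{ is a hub}\Big]>10D.
\end{equation}
In successive rounds, remove all the hubs whose total $L_n$-weight to the hubs still present is less than $5D$. Let $\mathcal A$ be the set of hubs that are never removed.

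If $\mathcal A$ were almost surely empty, each hub would have weight less than $5D$ to the hubs removed in the same round or later. By \eqref{MTP} and the symmetry of $L_n$, the mean weight of a hub to those removed earlier would also be at most $5D$. This contradicts \eqref{meanweight}, so $\mathcal A$ is nontrivial.

Since $L_n$ has finite range, every $u\in\mathcal A$ has $L_n$-weight at least $5D$ to $\mathcal A$. At most $4D$ of it lies in any one branch, and $L_n(u,v)\leq z^{\dist(u,v)}$. This gives \eqref{uniform}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{One end: the criterion}\label{criterion}

We work under $\P_o$ and set $N=\#R_o$. Since $\G$ is the conditional expectation of $N$ given $T$ and $(X_n)$, we have $N<\infty$ almost surely on $\{\G<\infty\}$. We prove the converse.

Give the vertices i.i.d.\ uniform labels in $[0,1]$, and order the children of each vertex by increasing labels. Let $\prec$ be the associated depth-first order. That is, $u\prec v$ if $u$ is a strict ancestor of $v$, or if, below their first common ancestor, the child leading to $u$ comes before the child leading to $v$. This is a total order on $T$ that does not depend on the root. Let $N^-$ and $N^+$ be the numbers of points of $R_o$ that lie strictly before and strictly after $\rho$.

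Fix $j\geq0$. At most $j+1$ points of $R_o$ have no more than $j$ predecessors in $R_o$. Let every point of $R_o$ send a unit mass to each of them. The Mass Transport Principle for $\M$ gives
\begin{equation}\label{first}
\E_o\big[N\one_{N^-\leq j}\big]\leq j+1.
\end{equation}

Let $\mathcal F$ be generated by $T$, the labels and $(X_n)$. Given $\mathcal F$, the restrictions of $S$ to the components of the complement of the spine are independent. Each component lies entirely before or entirely after $\rho$. So $N^-$ and $N^+$ are independent given $\mathcal F$, and \eqref{first} yields
$$\E_o\Big[\E_o[N^+\mid\mathcal F]\ \P_o(N^-\leq j\mid\mathcal F)\Big]\leq j+1.$$
Almost surely on $\{N<\infty\}$ we have $\P_o(N^-\leq j\mid\mathcal F)>0$ for some $j$. Therefore $\E_o[N^+\mid\mathcal F]<\infty$ almost surely on this event.

The same holds for the number $\widetilde N^+$ obtained by ordering children by decreasing labels. Every vertex off the spine comes after $\rho$ in at least one of the two orders. Hence, almost surely on $\{N<\infty\}$,
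$$\G=\E_o[N\mid\mathcal F]\leq\#\{n:X_n=o\}+\E_o[N^+\mid\mathcal F]+\E_o[\widetilde N^+\mid\mathcal F]<\infty.$$
This proves the first assertion of (i). Note that ergodicity was not used.

\subsection{One end: the entropy threshold}\label{entropy}

On the event $\kappa^2>e^{\overline h}$, choose $\kappa^2>b>\beta>e^{\overline h}$, and note that $\overline h\geq0$. By Lemma \ref{volume}, we have $Z_{n,n}=W_n-W_{n-1}\geq b^n$ infinitely often. Since $p_n(X_n,o)\geq\beta^{-n}$ for all large $n$, we get $\G=\infty$, and the snake is recurrent.

For transience we prove a slightly more precise statement.

\begin{lemma}\label{sequences}
Let $(w_k)$ and $(\delta_k)$ be positive deterministic sequences such that $\sum_k(k+1)w_k\delta_k<\infty$. Almost surely on the event that $W_k=O(w_k)$ and $p_k(X_k,o)=O(\delta_k)$, the snake is transient.
\end{lemma}

\begin{proof}
For $C>0$, consider the invariant set
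$$B=\big\{u\in R_o:\ W_k(u)\leq Cw_k\text{ and }p_k\big(S(s_k(u)),o\big)\leq C\delta_k\text{ for all }k\geq0\big\}.$$
The event in the statement is the union over integers $C$ of the events $\{\rho\in B\}$. Suppose that $v\in B$ and that $(\rho,v)$ has type $(n,k)$. Then $Z_{n,k}\leq Cw_k$ by \eqref{ZW}, and $p_k(X_n,o)\leq C\delta_k$ because $s_k(v)=s_n$. Given $T$ and $(X_n)$, the expected number of points of $R_o$ with this type is $Z_{n,k}p_k(X_n,o)$. So the expected number of such $v$ is at most $C^2w_k\delta_k$.

We sum this bound over the types with $n\leq k$, and we use the Mass Transport Principle for $\M$ to handle the others:
$$\E_o\big[\one_{\rho\in B}\,\#B\big]\leq2C^2\sum_{k\geq0}(k+1)w_k\delta_k<\infty.$$
On $\{\rho\in B\}$ the set $B$ is thus finite and nonempty, and Lemma \ref{poincare} shows that $R_o$ is finite.
\end{proof}

On the event $\kappa^2<e^{\underline h}$ there are rationals $b,\beta$ with $\kappa^2<b<\beta<e^{\underline h}$. In view of Lemma \ref{volume}, we may apply Lemma \ref{sequences} with $w_k=b^k$ and $\delta_k=\beta^{-k}$. This completes the proof of (i).

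\subsection{Two ends}

If $P$ is recurrent, the snake visits $o$ infinitely often along any fixed ray. If $P$ is transient, let $A$ be the unique bi-infinite path of $T$. It has at most two vertices at each distance from $\rho$, so Lemma \ref{test} applies with $\varepsilon=0$. This proves (ii).

\subsection{Many ends: transience for $\kappa r\leq1$}

Assume that $T$ has more than two ends and that the snake is recurrent with positive probability. We show that $\kappa r>1$. The first task is to find vertices from which the returns escape in three directions.

\begin{lemma}\label{trif}
There are states $y,y'$ such that the invariant set
$$\Theta=\{u\in R_y\cup R_{y'}:\text{ at least three branches at $u$ have infinite intersection with }R_o\}$$
satisfies $0<\M(\rho\in\Theta)<\infty$.
\end{lemma}

\begin{proof}
For $y\in V$, let $U_y$ be the set of core edges $e$ with the following property: given $T$, the snake started from $y$ at $e_-$ has positive probability to visit $o$ infinitely often in $H(e)$. This is an invariant set that depends on $T$ only. When $R_o$ is infinite, there is a ray from $\rho$ along which every half-tree contains infinitely many points of $R_o$. All but finitely many edges of this ray are core edges. So $U_y$ is nontrivial for some $y$, which we fix. Let $y'$ be a state with $p_1(y,y')>0$, and hence $p_1(y',y)>0$.

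Since every infinite half-tree contains a branch point, we can find five core edges with disjoint half-trees. By Lemma \ref{directions} we may take them in $U_y$. Three of them, say $f_1,f_2,f_3$, have their tails at even distances from one another. The half-trees $H(f_i)$ lie in three different branches at some vertex $u$.

Start the snake at $u$ from $y$ or from $y'$, according to the parity of the distance to the three tails. With positive probability it alternates between $y$ and $y'$ along the paths to these tails, and takes the value $y$ at each of them. It then evolves independently in the three half-trees, so $u\in\Theta$ with positive probability. Hence $\M(\Theta\neq\varnothing)>0$, and $\M(\rho\in\Theta)>0$ by \eqref{MTP}. Finally $\M(\rho\in\Theta)\leq m(y)+m(y')$.
\end{proof}

For a set $F$ of vertices and $u\in F$, let $\deg_F(u)$ be the number of branches at $u$ that meet $F$. If $F$ is finite and nonempty, then
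\begin{equation}\label{meandegree}
\sum_{u\in F}\deg_F(u)\leq2(\#F-1).
\end{equation}
Indeed, in the subtree spanned by $F$ the sum of $\deg-2$ over all vertices is $-2$, and the vertices outside $F$ have degree at least $2$.

By Lemma \ref{poincare} with $B=R_o$ and $B'=\Theta$, almost everywhere $\deg_\Theta\geq3$ on $\Theta$. Couple the percolations so that $K_\varepsilon$ increases to $T$ as $\varepsilon\downarrow0$. By monotone convergence, there is $\varepsilon\in(0,1)$ such that
$$\int_{\{\rho\in\Theta\}}\deg_{\Theta\cap K_\varepsilon}(\rho)\,d\M>2\,\M(\rho\in\Theta).$$
Suppose that $F=\Theta\cap K_\varepsilon$ were finite almost everywhere. Let each $u\in F$ send the mass $\deg_F(u)/\#F$ to every point of $F$, and do the same in every cluster. By \eqref{meandegree} no vertex receives more than $2$, so \eqref{MTP} contradicts the last display. Hence $K_\varepsilon\cap(R_y\cup R_{y'})$ is infinite on a set of positive measure.

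Recall that $p_n(x,x)\leq r^n$ for all $n$ and $x$, see \cite[Section 1]{Woe00}. If we had $(1-\varepsilon)r\kappa<1$, then \eqref{sub} would provide a set $A$ satisfying the hypothesis of Lemma \ref{test}, and all the sets $K_\varepsilon\cap R_x$ would be finite. Therefore $\kappa r\geq(1-\varepsilon)^{-1}>1$.

\subsection{Many ends: recurrence for $\kappa r>1$}

Choose $0<z<w<r$ with $z\kappa>1$, and a state $o'$ with $p_1(o,o')>0$. Set $x_v=o$ if $|v|$ is even and $x_v=o'$ if $|v|$ is odd. We say that $v$ is \emph{occupied} if $S(v)=x_v$. The numbers $p_{2j}(x,x)$ are positive and $p_{2j}(x,x)^{1/2j}\to r$. So there is $c\in(0,1]$ such that
\begin{equation}\label{lower}
p_{\dist(u,v)}(x_u,x_v)\geq c\,w^{\dist(u,v)}\qquad\text{for all }u,v\in T.
\end{equation}
Let $\theta=z/w$, and let $n$ and $\mathcal A$ be given by Proposition \ref{regular} with $D=2/(c(1-\theta))$. We condition on $T$, and we assume that $\rho\in\mathcal A$, which has positive probability.

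For $u\in\mathcal A$, let $N_j(u)$ be the number of $v\in\mathcal A$ at distance $j$ from $u$ such that the path from $\rho$ to $v$ passes through $u$. By \eqref{uniform} we have $\sum_{j=1}^nN_j(u)z^j\geq D$. Consequently $cw^jN_j(u)\geq2$ for some $j=j(u)\leq n$, for otherwise this sum would be less than $(2/c)\sum_{j\geq1}\theta^j<D$. Select $\lceil2/(cw^j)\rceil$ of these $N_j(u)$ vertices, and call them the \emph{successors} of $u$.

Given that $u$ is occupied, the number $Y$ of its occupied successors satisfies $\E[Y]\geq2$ by \eqref{lower}, and $Y\leq M:=\lceil2/(cw^n)\rceil$. The successors of $u$ are all at the same distance from $u$. Given their positions, the snake therefore evolves independently beyond each of them.

Let $q_i(u)$ be the probability, given that $u$ is occupied, that there are occupied vertices $u=u_0,u_1,\ldots,u_i$, each a successor of the previous one. We claim that $q_i(u)\geq\delta:=2/M^2$ for all $i$ and all $u\in\mathcal A$. This is clear for $i=0$, and if it holds for $i$ then
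$$q_{i+1}(u)\geq\E\big[1-(1-\delta)^Y\big]\geq\delta\,\E[Y]-\frac{\delta^2}2\,\E[Y^2]\geq2\delta-\frac{\delta^2M^2}{2}=\delta.$$
The root is occupied, so $R_o\cup R_{o'}$ is infinite with probability at least $\delta\,\P(\rho\in\mathcal A)$. By \eqref{anystate}, the snake is recurrent with positive probability. This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{groups}]
Given $T$, the snake is built from i.i.d.\ increments on the edges. Changing finitely many of them translates the snake on each of finitely many half-trees. This does not affect the right-hand side of \eqref{anystate}, so the conditional probability of recurrence given $T$ is $0$ or $1$. It does not depend on the root, hence it is constant by ergodicity.

The Shannon theorem for random walks of finite entropy \cite{Der80,KV83} states that $-\frac1n\log p_n(o,X_n)\to h$ almost surely. By symmetry $\underline h=\overline h=h$, and it remains to apply Theorem \ref{main}.
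\end{proof}

\section{Extensions and comments}

\subsection{The critical Galton-Watson snake}

Let us see how the theorem of \cite{BC12} follows from the criterion. Their tree consists of a ray with two independent critical geometric Galton-Watson trees attached at each vertex. Its law is equivalent to a unimodular one. We have $\E[Z_{n,k}]\leq2$, so for simple random walk on $\Z^d$
$$\E[\G]\leq C\sum_{n,k}(1+n+k)^{-d/2},$$
which is finite for $d\geq5$.

Let now $d\leq4$. By the classical estimates for critical Galton-Watson trees, the following event has probability bounded below uniformly in large $j$. For some $n\in[2^j,2^{j+1})$ we have $|X_n|\leq2^{j/2}$, and a tree attached at $s_n$ has at least $4^j$ vertices at heights $k\in[2^j,2^{j+1}]$ with $n+k$ even. These vertices contribute at least $c\,4^j2^{-jd/2}\geq c$ to $\G$. So $\G=\infty$ with positive probability. Recurrence is a tail event for the independent pieces of the snake along the ray, so it holds almost surely.

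\subsection{The critical growth for one-ended trees}

Given positive integers $(b_i)_{i\geq1}$, the associated \emph{canopy tree} is the one-ended tree whose vertices have levels $0,1,2,\ldots$, each vertex of level $i\geq1$ having $b_i$ children of level $i-1$. Set $V_i=b_1\cdots b_i$. If $\sum1/V_i<\infty$, rooting the tree at level $i$ with probability proportional to $1/V_i$ makes it unimodular and ergodic. If moreover $(b_i)$ is bounded, then $W_n\asymp V_n$, with constants depending on the level of the root.

\begin{proposition}\label{critical}
In the setting of Corollary \ref{groups}, suppose that $h>0$. There are two canopy trees with $\kappa=e^{h/2}$ such that the snake is recurrent for one and transient for the other.
\end{proposition}

\begin{proof}
By the Shannon theorem and the Borel-Cantelli lemma, there is a deterministic sequence $a_n=o(n)$ such that almost surely $|\log p_n(X_n,o)+hn|\leq a_n$ for all large $n$. Enlarging it, we may assume that it is concave and that $a_n\geq3\log(n+1)$. The increments of $hn\pm2a_n$ tend to $h>0$. For each sign we can therefore choose a bounded sequence $(b_i)$ with $V_n\asymp e^{hn\pm2a_n}$. Both trees have $\kappa^2=e^h$ by Lemma \ref{volume}.

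With the plus sign, $W_np_n(X_n,o)\to\infty$, and $Z_{n,n}\geq W_n/2$ for infinitely many $n$. Thus $\G=\infty$. With the minus sign, Lemma \ref{sequences} applies with $w_k=e^{hk-2a_k}$ and $\delta_k=e^{-hk+a_k}$.
\end{proof}

\subsection{The essential growth rate}\label{growth}

Clearly $\kappa$ is at most the upper growth rate of $T$. On the other hand, Lemma \ref{test} for the chain with one state shows that percolation with parameter $z<1/\kappa$ has no infinite cluster. The critical parameter for percolation on a tree is the inverse of its branching number \cite{Lyo90}, so $\kappa$ is at least the branching number of $T$.

For a unimodular Galton-Watson tree of mean $\lambda>1$ conditioned to be infinite, both bounds equal $\lambda$. Theorem \ref{main}(iii) thus extends the reversible case of \cite{BP94a,GM06} to all unimodular trees with infinitely many ends. Applied to the chain with one state, it also shows that $\kappa>1$ for all these trees. They consequently index recurrent snakes on every amenable group.

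The upper growth rate cannot replace $\kappa$ in Theorem \ref{main}. Take the binary canopy tree, and attach $\lfloor2^i/i^2\rfloor$ new leaves to each vertex of level $i\geq1$. The mean number of new leaves per vertex is finite, so this tree has a unimodular rooting. Its upper growth rate is $2$, whereas Lemma \ref{volume} gives $\kappa=\sqrt2$. On the $5$-regular tree we have $\sqrt2<e^{h/2}<2$, and the snake is transient.

\subsection{Non-reversible chains and intersections}

For one-ended trees, reversibility can be replaced by the existence of an invariant measure $m$. One lets the snake move according to $P$ from parent to child, and according to the dual chain $m(y)p_1(y,x)/m(x)$ from child to parent. The measure $\M$ is still unimodular, and Sections \ref{criterion} and \ref{entropy} apply without change. A unimodular tree with infinitely many ends has no distinguished end to provide such an orientation.

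\begin{quest}
Let $T$ be unimodular with infinitely many ends, and let the snake move away from the root according to a non-reversible chain. When is it recurrent?
\end{quest}

Our results do not address the problem, raised in \cite{BC12}, of estimating the probability that two snakes in $\Z^4$ do not intersect. A qualitative version of it makes sense for all unimodular trees. For supercritical Galton-Watson trees it is settled in the transient phase by \cite{Hut20}.

\begin{quest}
Consider two independent snakes on a group, indexed by one-ended unimodular trees. Do they intersect infinitely often exactly when the expected number of intersections, given the two trees and the two spine trajectories, is infinite?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AFH23} M.~Ab\'ert, M.~Fraczyk and B.~Hayes. Growth dichotomy for unimodular random rooted trees. arXiv:2312.04611.

\bibitem{AL07} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.}, 12:1454--1508, 2007.

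\bibitem{Aur26} A.~Aurillard. Recurrence and capacity of stable branching random walks. arXiv:2608.30668.

\bibitem{Ave76} A.~Avez. Croissance des groupes de type fini et fonctions harmoniques. In \emph{Th\'eorie ergodique}, Lecture Notes in Math. 532, pages 35--49. Springer, 1976.

\bibitem{BC12} I.~Benjamini and N.~Curien. Recurrence of the $\Z^d$-valued infinite snake via unimodularity. \emph{Electron. Commun. Probab.}, 17, 2012. arXiv:1107.1226.

\bibitem{BLPS99} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm. Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.}, 9:29--66, 1999.

\bibitem{BP94a} I.~Benjamini and Y.~Peres. Markov chains indexed by trees. \emph{Ann. Probab.}, 22:219--243, 1994.

\bibitem{BP94b} I.~Benjamini and Y.~Peres. Tree-indexed random walks on groups and first passage percolation. \emph{Probab. Theory Related Fields}, 98:91--112, 1994.

\bibitem{BKKS26} J.~Brieussel, R.~Kaiser, M.~Kl\"otzer and E.~Sava-Huss. Phase transition for the asymptotic entropy of branching random walks on groups. arXiv:2607.20097.

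\bibitem{Der80} Y.~Derriennic. Quelques applications du th\'eor\`eme ergodique sous-additif. \emph{Ast\'erisque}, 74:183--201, 1980.

\bibitem{GM06} N.~Gantert and S.~M\"uller. The critical branching Markov chain is transient. \emph{Markov Process. Related Fields}, 12:805--814, 2006.

\bibitem{Hag97} O.~H\"aggstr\"om. Infinite clusters in dependent automorphism invariant percolation on trees. \emph{Ann. Probab.}, 25:1423--1436, 1997.

\bibitem{Hut20} T.~Hutchcroft. Non-intersection of transient branching random walks. \emph{Probab. Theory Related Fields}, 178:1--23, 2020.

\bibitem{KV83} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.}, 11:457--490, 1983.

\bibitem{Kal77} O.~Kallenberg. Stability of critical cluster fields. \emph{Math. Nachr.}, 77:7--43, 1977.

\bibitem{LGL16} J.-F. Le~Gall and S.~Lin. The range of tree-indexed random walk. \emph{J. Inst. Math. Jussieu}, 15:271--317, 2016.

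\bibitem{LSS24} A.~Legrand, C.~Sabot and B.~Schapira. Recurrence and transience of the critical random walk snake in random conductances. arXiv:2406.17622.

\bibitem{Lyo90} R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.}, 18:931--958, 1990.

\bibitem{Tim14} \'A.~Tim\'ar. A stationary random graph of no growth rate. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50:1161--1164, 2014.

\bibitem{Woe00} W.~Woess. \emph{Random walks on infinite graphs and groups}. Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
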